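\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm, right=25mm, top=30mm, bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ph}{\prec_{\mathbf{h}}}

\begin{document}

\title{Longest increasing paths with gaps: a proof by colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant and Gerin expressed the law of the longest increasing path with gaps through a Poisson process in terms of the Ulam-Hammersley problem. For a Bernoulli process, they expressed it in terms of geometric last-passage percolation. We give a short proof of both identities.

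The probability of finding a path with a given number of points does not change if each of these points has to come from its own independent copy of the process. The gaps are then removed by a deterministic translation of each copy.
\end{abstract}

\section{Introduction}

The Ulam-Hammersley problem \cite{Hammersley} concerns the largest number of points of a planar Poisson process that an increasing path can collect in a rectangle. In a square of side $t$ this number is equivalent to $2t$ \cite{LoganShepp,VershikKerov,AldousDiaconis}, and it has Tracy-Widom fluctuations of order $t^{1/3}$ \cite{BDJ}. Basdevant and Gerin \cite{BG} studied paths whose consecutive points are separated by prescribed horizontal and vertical \emph{gaps}. Their main result is an exact identity between the distribution functions of the models with and without gaps, through which they transfer the classical asymptotics.

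In this note we give a simpler proof of that identity and of its discrete counterpart. We first recall the two statements. Throughout, $\leq$ is the coordinatewise order on $\R^2$, and for $\h=(h_1,h_2)\in[0,+\infty)^2$ we use the strict order
$$
z\ph z' \quad\Longleftrightarrow\quad z+\h\leq z' \ \text{ and }\ z\neq z'.
$$

\subsubsection*{Continuous settings}

Let $\Xi$ be a Poisson process of intensity one on $\R^2$. We denote by $L^{\h}_{(x,t)}$ the largest number of points of $\Xi\cap\big((0,x)\times(0,t)\big)$ which form a chain for $\ph$, and by $L_{(x,t)}$ the same quantity for $\h=(0,0)$. Both are zero if $x\leq 0$ or $t\leq 0$. (In \cite{BG} the two coordinates must also increase strictly along the chain. Almost surely this makes no difference.)

\begin{theo}[Basdevant-Gerin (\cite{BG}, Th.1)]\label{th:Continuous}
For all real numbers $h_1,h_2\geq 0$ and $x,t>0$, and all integers $k\geq 0$,
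$$
\P\big(L^{\h}_{(x,t)}\leq k\big)=\P\big(L_{(x-h_1k,\,t-h_2k)}\leq k\big).
$$
\end{theo}

It is deduced from this in \cite{BG} that $L^{\h}_{(at,bt)}/t$ converges to the smallest positive solution of $\lambda=2\sqrt{(a-h_1\lambda)(b-h_2\lambda)}$, with Tracy-Widom fluctuations. We do not repeat these deductions.

The original proof of Theorem \ref{th:Continuous}, the only one we know of, constructs Hammersley lines for the model with gaps and uses their spatial Markov property. The lines of the classical model are pulled apart by a random dilatation, the strips so created are filled with new points, and the result is shown to be a Poisson process. One must then undo the random change of coordinates to return to a fixed rectangle. This yields a coupling of the two whole fields, which is more than the theorem requires.

We keep from \cite{BG} the idea that successive levels should be translated by successive multiples of $\h$. However, we translate independent copies of $\Xi$ instead of Hammersley lines, so the translations are deterministic and obviously preserve the law. That one may pass to independent copies is an elementary fact about finite ordered sets (Lemma \ref{lem:Colours}).

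The method behind this lemma, changing the distribution one site at a time, is due to McDiarmid \cite{McD80,McD81}, and the lemma can be viewed as a case of equality in his clutter percolation theorem. See \cite[Sec.2.1]{CMM} for a recent use of the method with independent random graphs. A related inequality in percolation of words comes from Wierman's coupling (\cite{Wierman}, see also \cite[Sec.2.3]{NTT}). For a total order, the lemma contains the observation of Chv\'atal and Sankoff \cite{CS} that the number of words of a given length having a given subsequence depends only on the length of that subsequence. None of these results is assumed below: our only outside ingredient is the colouring theorem for Poisson processes.

\subsubsection*{Discrete settings}

Now let $\Xi$ contain each site of $\Z^2$ independently with probability $p\in[0,1)$. We denote by $\Lr^{\h}_{(m,n)}$ the largest number of points of $\Xi\cap\big(\{1,\dots,m\}\times\{1,\dots,n\}\big)$ which form a chain for $\ph$. The cases $\h=(1,1)$ and $\h=(1,0)$ go back to Sepp\"al\"ainen \cite{Sepp1,Sepp2}.

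The model without gaps is here last-passage percolation. Give the sites $w\in\Z_{>0}^2$ independent weights $G_w$ with $\P(G_w=j)=p^j(1-p)$ for $j\geq 0$. Then $T_{(m,n)}$ is the largest total weight of a North/East lattice path from $(1,1)$ to $(m,n)$. Equivalently, $T_w=0$ if $w\notin\Z_{>0}^2$, and otherwise
\begin{equation}\label{eq:LPP}
T_w=\max\big\{T_{w-(1,0)},\,T_{w-(0,1)}\big\}+G_w.
\end{equation}

\begin{theo}[Basdevant-Gerin (\cite{BG}, Th.6)]\label{th:Discrete}
For all $\h\in\Z_{\geq 0}^2\setminus\{(0,0)\}$ and all integers $m,n,k\geq 0$,
$$
\P\big(\Lr^{\h}_{(m,n)}\leq k\big)=\P\big(T_{(m-h_1k,\,n-h_2k)}\leq k\big).
$$
\end{theo}

For $\h=(1,1)$, earlier forms of this relation appear in \cite{MN,GO}. The general case is obtained in \cite{BG} from three different couplings: one for positive gaps, one for a vanishing gap, and one leading from $\Lr^{(1,1)}$ to $T$. Our argument treats all gaps at once.

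\section{Proofs in the continuous settings}

\subsection{Chains with prescribed colours}

Let $(V,\prec)$ be a finite set with a strict partial order, and let $k\geq 0$. Suppose that each $v\in V$ carries a set of colours $C_v\subset\{0,\dots,k\}$. We say that a chain $v_0\prec v_1\prec\dots\prec v_k$ is \emph{good} if $i\in C_{v_i}$ for every $i$.

\begin{lem}[Colouring]\label{lem:Colours}
Assume that the sets $(C_v)_{v\in V}$ are random and independent, and that $\P(i\in C_v)=q$ for all $i$ and $v$. Then the probability that a good chain exists depends only on $(V,\prec)$, $k$ and $q$.
\end{lem}

\begin{proof}
Fix $v\in V$ and condition on $(C_u)_{u\neq v}$. If some good chain avoids $v$, the conditional probability that a good chain exists is $1$.

Suppose that no good chain avoids $v$. Let $I$ be the set of colours $i$ for which there is a chain $u_0\prec\dots\prec u_k$ with $u_i=v$ and $r\in C_{u_r}$ for all $r\neq i$. The set $I$ is determined by $(C_u)_{u\neq v}$, and a good chain exists if and only if $C_v$ meets $I$. We claim that $I$ has at most one element. Indeed, if $i<j$ both belong to $I$, with respective chains $(u_r)$ and $(u'_r)$, then $u'_{j-1}\prec u'_j=v=u_i\prec u_j$. Hence
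\begin{equation}\label{eq:Splice}
u'_0\prec\dots\prec u'_{j-1}\prec u_j\prec\dots\prec u_k
\end{equation}
is a good chain avoiding $v$, a contradiction. The conditional probability is therefore $0$ if $I$ is empty, and $q$ otherwise.

In every case the answer involves the law of $C_v$ only through $q$. So we may replace this law by any other one satisfying the assumption, without changing the probability that a good chain exists. Doing so for each $v$ in turn proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:Continuous}}

Set $B=(0,x)\times(0,t)$ and $B'=(0,x-h_1k)\times(0,t-h_2k)$, the latter being possibly empty. Take a Poisson process $\Pi$ of intensity $k+1$ on $\R^2$, and give each of its points $v$ an independent uniform colour $c(v)\in\{0,\dots,k\}$. By the colouring theorem \cite[Sec.5.1]{Kingman}, the sets $\Xi_i=\{v\in\Pi:\ c(v)=i\}$ are independent Poisson processes of intensity one.

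\medskip
\noindent{\bf Independent copies.} Conditionally on $\Pi$, we apply Lemma \ref{lem:Colours} to $(\Pi\cap B,\ph)$ with $q=1/(k+1)$, for the two following choices:
\begin{itemize}
\item $C_v=\{0,\dots,k\}$ if $c(v)=0$, and $C_v=\varnothing$ otherwise. A good chain is then a chain of $k+1$ points of $\Xi_0\cap B$.
\item $C_v=\{c(v)\}$. A good chain is then a chain $z_0\ph\dots\ph z_k$ in $B$ with $z_i\in\Xi_i$ for all $i$.
\end{itemize}
Averaging over $\Pi$ gives
\begin{equation}\label{eq:Copies}
\P\big(L^{\h}_{(x,t)}>k\big)=\P\big(\exists\, z_0,\dots,z_k\in B:\ z_{i-1}+\h\leq z_i \text{ and } z_i\in\Xi_i\text{ for all }i\big).
\end{equation}
We have dropped the condition $z_{i-1}\neq z_i$, which is automatic because the $\Xi_i$ are disjoint.

\medskip
\noindent{\bf Translation.} Put $w_i=z_i-i\h$. Then
\begin{equation}\label{eq:Shift}
\big(z_0,\dots,z_k\in B\ \text{ and }\ z_{i-1}+\h\leq z_i\text{ for all }i\big)
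\quad\Longleftrightarrow\quad
\big(w_0,\dots,w_k\in B'\ \text{ and }\ w_0\leq\dots\leq w_k\big).
\end{equation}
Indeed, the two sets of inequalities are the same, and they make both sequences non-decreasing. Membership in the rectangle then means, on both sides, that $z_0=w_0$ has positive coordinates and that $z_k=w_k+k\h$ lies in $(-\infty,x)\times(-\infty,t)$.

The $\Xi_i$ are independent and translation invariant, so $(\Xi_i-i\h)_{0\leq i\leq k}$ has the same law as $(\Xi_i)_{0\leq i\leq k}$. Thus \eqref{eq:Copies} becomes
$$
\P\big(L^{\h}_{(x,t)}>k\big)=\P\big(\exists\, w_0\leq\dots\leq w_k\text{ in }B':\ w_i\in\Xi_i\text{ for all }i\big).
$$
By \eqref{eq:Copies} applied to the rectangle $B'$ with gaps $(0,0)$, the right-hand side is $\P(L_{(x-h_1k,\,t-h_2k)}>k)$. (Both are zero if $B'$ is empty.) This proves Theorem \ref{th:Continuous}.\qed

\begin{remark}
Planarity played no role, so the same proof works in $\R^d$. One may also let the gaps vary along the path, by requiring $z_{i-1}\prec_{\h^i}z_i$ for given non-negative vectors $\h^1,\dots,\h^k$. The chain \eqref{eq:Splice} is still admissible, since $u'_{j-1}+\h^j\leq v\leq u_j$, and one translates $\Xi_i$ by $-(\h^1+\dots+\h^i)$. The probability that a box contains such a path therefore depends on the gaps only through their sum.
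\end{remark}

\section{Proofs in the discrete settings}

Let $\Xi_0,\Xi_1,\dots$ be independent copies of the Bernoulli process on $\Z^2$. The two steps above will again produce a non-decreasing sequence $(w_i)$ with $w_i\in\Xi_i$. The only new feature is that a site may now be repeated, and this is the source of the geometric weights.

\subsection{Repeated sites and geometric weights}

For $w\in\Z^2$, let $R_w$ be the largest $\ell\geq 0$ for which there exist
$$
(1,1)\leq w_0\leq\dots\leq w_{\ell-1}\leq w\qquad\text{with } w_i\in\Xi_i\text{ for all }i.
$$
In particular $R_w=0$ if $w\notin\Z_{>0}^2$. As in the last coupling of \cite{BG}, the weights will be lengths of runs of successes. Here the runs are read at a single site, rather than along a diagonal.

\begin{lem}\label{lem:Geometric}
The fields $(R_w)$ and $(T_w)$ have the same law.
\end{lem}

\begin{proof}
For $w\in\Z_{>0}^2$ set
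$$
r_w=\max\big\{R_{w-(1,0)},\,R_{w-(0,1)}\big\},\qquad G_w=\min\{j\geq 0:\ w\notin\Xi_{r_w+j}\}.
$$
Thus $r_w$ is the largest length of a sequence as above which avoids $w$. Appending $G_w$ copies of $w$ to such a sequence gives $R_w\geq r_w+G_w$. Conversely, in any sequence as above, the terms different from $w$ come first and there are at most $r_w$ of them. If the length is $\ell$, it follows that $w\in\Xi_i$ for $r_w\leq i<\ell$, whence $\ell\leq r_w+G_w$. Therefore $R_w=r_w+G_w$, which is the recursion \eqref{eq:LPP}.

Now reveal the sequences $(\mathbf{1}_{w\in\Xi_i})_{i\geq 0}$ site by site, in increasing order of the sum of the coordinates of $w$. When $w$ is reached, $r_w$ is already known (and is a.s.\ finite, by induction), while the sequence at $w$ is independent of the past. Given the past, $G_w$ thus equals $j$ with probability $p^j(1-p)$. Hence the $G_w$ are independent with the required law.
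\end{proof}

\subsection{Proof of Theorem \ref{th:Discrete}}

We apply Lemma \ref{lem:Colours} to $V=\{1,\dots,m\}\times\{1,\dots,n\}$, ordered by $\ph$, with $q=p$. The first choice is $C_v=\{0,\dots,k\}$ if $v\in\Xi_0$ and $C_v=\varnothing$ otherwise. The second is $C_v=\{i\leq k:\ v\in\Xi_i\}$. Since $\h\neq(0,0)$, the relation $z\ph z'$ is just $z+\h\leq z'$, and we obtain
$$
\P\big(\Lr^{\h}_{(m,n)}>k\big)=\P\big(\exists\, z_0,\dots,z_k\in V:\ z_{i-1}+\h\leq z_i\text{ and }z_i\in\Xi_i\text{ for all }i\big).
$$
As $\h$ has integer coordinates, $(\Xi_i-i\h)_{i\geq 0}$ has the same law as $(\Xi_i)_{i\geq 0}$. By \eqref{eq:Shift} with $(x,t)=(m+1,n+1)$, the right-hand side is therefore $\P(R_{(m-h_1k,\,n-h_2k)}>k)$. Lemma \ref{lem:Geometric} concludes the proof.\qed

\end{document}
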